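# Affine q-Toda systems and elliptic difference operators

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a simple Lie algebra of rank $r$ and $\hat{\mathfrak g}$ its untwisted affinization. In [E], Etingof restricted central elements of $U_q(\hat{\mathfrak g})$ at the critical level to Whittaker functions. Given an acyclic orientation of the Dynkin diagram, this yields $r$ commuting, algebraically independent difference operators, the q-deformed affine Toda system. For $sl(N)$ it is the periodic relativistic Toda chain [Ru], which is a limit of the elliptic Ruijsenaars system. Etingof conjectured that for every $\mathfrak g$ his system is a limit of elliptic Macdonald–Ruijsenaars operators [E, Section 7, Remark 1].

The corresponding finite systems, defined in [E] and [S], are well understood. Cherednik studied the Toda limit of Macdonald operators [Ch2], and Braverman and Finkelberg identified it with the quantum group construction [BF]. Gonin and Tsymbaliuk proved that the finite systems are maximal commutative and determined their dependence on orientations [GT]. In the affine case, Toda limits for classical root systems were studied by van Diejen [vD], and first Hamiltonians for the classical types and $G_2$ are written down in [GT]. To our knowledge, the conjecture has remained open in general.

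In this paper we prove the conjecture and strengthen the integrability theorem of [E]. To every symmetrizable Cartan matrix we attach the algebra of difference operators commuting with one explicit operator $\tau$. For every affine matrix, twisted or not, this algebra is a polynomial ring, is maximal commutative, and is the limit of the elliptic system. In the untwisted case Etingof's operators generate it, whichever acyclic orientation is used. We also treat the cyclic orientations excluded in [E]. For indefinite matrices the algebra consists of constants, so the range of the theorem is optimal.

The main difficulty is the existence of the limit, since most elliptic operators are known only as long products of R-matrices. We expand such a product as a sum over folded galleries. Each summand turns out to converge separately, because of a two-sided inequality for lengths in the Weyl group. This also gives an explicit formula for the Hamiltonians.

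**Remark.** In finite type, $\tau$ is the operator behind the fermionic recursion, which was derived from the Drinfeld Casimir in [FFJMM]. It also occurs as a Dehn twist in [SS] and [DK1]; see [DK2] for non-stationary equations in type $\widehat{\mathfrak{gl}}_N$. The lowest-term argument of Section 2 is close to one in [GT], credited there to Etingof. Folded galleries come from [GL], and termwise limits in the trigonometric case appear in [CO] and [OS]. We use Cherednik's elliptic operators [Ch1] in the R-matrix form of Komori and Hikami [KH, Ko]. If $\mathfrak g$ is not simply laced, there are two possible lattices of shifts. We use the weight lattice, as the construction of [E] requires.

Section 1 contains the definitions and the results. Section 2 studies the centralizer of $\tau$. Section 3 recalls the elliptic operators, and Section 4 proves that their limits exist. In Section 5 we compute one of the limits. Section 6 gives the changes needed in type $A_{2r}^{(2)}$, and Section 7 completes the proof of the main theorem. Section 8 compares our operators with those of [E].

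## 1. q-deformed Toda systems

Let $\mathbb F$ be a field of characteristic zero, and suppose that $q\in\mathbb F^\times$ is not a root of unity. Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix. Its root lattice $Q\supset Q_+$ has the form $(\alpha_i,\alpha_j)=d_ia_{ij}$, with $d_i$ coprime positive integers. Put $q_i=q^{d_i}$.

Let $V$ be the quotient of $Q\otimes\mathbb R$ by the radical of the form, and let $\bar\beta$ be the image of $\beta\in Q$. Let $W$ be the group generated by the simple reflections of $V$, and put
$$P=\{\lambda\in V:(\lambda,\alpha_i^\vee)\in\mathbb Z\text{ for all }i\in I\}.$$

Let $\mathcal D$ be the algebra of difference operators with basis $x^\beta T^\lambda$ ($\beta\in Q_+$, $\lambda\in P$), where $T^\lambda x^\beta=q^{(\lambda,\beta)}x^\beta T^\lambda$. Write $x_i=x^{\alpha_i}$. The exponents $\lambda$ occurring in an operator are its *shifts*. Introduce a Gaussian $\Gamma$, commuting with the $T^\lambda$, by
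$$\Gamma x^\beta\Gamma^{-1}=q^{-(\beta,\beta)/2}x^\beta T^{-\bar\beta}.\tag{1.1}$$
Put
$$\psi_i=\sum_{n\ge0}\frac{(-1)^nq_i^{n(n+1)/2}}{(q_i;q_i)_n}x_i^n,\qquad \Psi=\prod_{i\in I}\psi_i,\qquad \tau=\Gamma\Psi .$$
Thus $\psi_i=(q_ix_i;q_i)_\infty$. With the usual meaning of $(z;q)_n$ for $n\in\mathbb Z$, we have
$$\psi_iT^\lambda\psi_i^{-1}=(q_ix_i;q_i)_{(\lambda,\alpha_i^\vee)}T^\lambda .\tag{1.2}$$

**Definition.** The *q-Toda algebra* $\mathcal T$ of $A$ consists of the elements of $\mathcal D$ that commute with $\tau$.

Suppose that $A$ is affine. Number the nodes $0,\dots,r$ so that the minimal positive imaginary root is $\delta=\alpha_0+\theta$, where $\theta$ is the highest root (untwisted types), twice the highest short root (type $A_{2r}^{(2)}$), or the highest short root (other twisted types). Here the roots are those of the reduced root system $\Phi\subset V$ with basis $\alpha_1,\dots,\alpha_r$. Its Weyl group is $W$. The element $K=x^\delta$ is central.

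The dominant elements of $P$ form a free monoid $P_+$, with generators $\varpi_1,\dots,\varpi_r$. The height is the linear form $\operatorname{ht}\lambda=\frac12\sum_{\beta>0}(\lambda,\beta^\vee)$ on $V$. Put
$$|\mu|=\max_{w\in W}\operatorname{ht}(w\mu),\qquad \pi_\mu=\prod_{i\in I}\ \prod_{0\le n<-(\mu,\alpha_i^\vee)}(1-q_i^{-n}x_i).$$

**Theorem 1.1.** *Let $A$ be of any affine type. There are operators $H_\lambda\in\mathcal T$, $\lambda\in P_+$, with coefficients in $\mathbb Z[q^{\pm1}][x_0,\dots,x_r]$, such that:*

*(a) $H_\lambda H_\mu=H_{\lambda+\mu}$, and*
$$H_\lambda=\sum_{\mu\in W\lambda}\pi_\mu T^\mu+(\text{terms with shifts }\mu,\ |\mu|<|\lambda|).\tag{1.3}$$

*(b) The $H_\lambda$ form a basis of $\mathcal T$ over $\mathbb F[K]$. So $\mathcal T$ is the polynomial ring $\mathbb F[K,H_{\varpi_1},\dots,H_{\varpi_r}]$. It is the centralizer in $\mathcal D$ of each of its elements outside $\mathbb F[K]$.*

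*(c) For every $c\in\mathbb F^\times$, the image of $\mathcal T$ in $\mathcal D/(K-c)$ is a maximal commutative subalgebra.*

*(d) $H_\lambda$ is the limit at $t=0$, under the substitution (4.1), of the elliptic Macdonald–Ruijsenaars operator $L_\lambda$.*

For untwisted $A$, let $\mathcal M_1,\dots,\mathcal M_r$ be the operators defined in [E] from the fundamental representations and an orientation of the Dynkin diagram. We write them in the variables $x_i,T^\lambda$ of Section 8, which do not depend on the orientation.

**Theorem 1.2.** *For every acyclic orientation,*
$$\mathcal M_j=H_{\varpi_j}+\sum_{|\lambda|<|\varpi_j|}g_{j\lambda}(K)H_\lambda$$
*with polynomials $g_{j\lambda}$. Hence the $\mathcal M_j$ generate $\mathcal T$ over $\mathbb F[K]$. For a cyclic orientation the $\mathcal M_j$ are defined as power series, and they generate $\mathbb F[[K]]\otimes_{\mathbb F[K]}\mathcal T$ over $\mathbb F[[K]]$.*

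Together with Theorem 1.1(d), this proves the conjecture of [E].

**Theorem 1.3.** *If $A$ is of indefinite type, then $\mathcal T=\mathbb F$.*

Setting $x_0=0$ in the untwisted case gives commuting operators for every matrix of finite type. So $\mathcal T\ne\mathbb F$ exactly when $A$ is finite or affine.

## 2. The centralizer of $\tau$

In this section $A$ is arbitrary. Let $M$ be the fraction field of the commutative ring generated by $\Gamma$ and the $T^\lambda$. For $g\in M$ define $g[\beta]\in M$ by $gx^\beta=x^\beta g[\beta]$.

Let $\tilde{\mathcal D}$ be the algebra of formal series $\sum_{\beta\in Q_+}x^\beta g_\beta$ with $g_\beta\in M$. Let $\hat{\mathcal D}$ be the subalgebra in which all $g_\beta$ lie in $\mathbb F[P]$. We call $g_0$ the *symbol* of the series.

A series with symbol $f$ is *nondegenerate* if $f[\beta]\ne f$ whenever $\bar\beta\ne0$. By (1.1), $\tau$ is nondegenerate. So is every series whose symbol is a nonconstant element of $\mathbb F[P]^W$. Indeed, $V$ is an irreducible $W$-module, so the shifts of such a symbol span $V$.

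**Lemma 2.1.** *Let $F\in\tilde{\mathcal D}$ be nondegenerate. There is $S\in\tilde{\mathcal D}$ with symbol $1$ such that, for every $D$ commuting with $F$, the series $S^{-1}DS$ involves only $x^\beta$ with $\bar\beta=0$. In particular, the centralizer of $F$ is commutative, and every minimal exponent $\beta$ of such a $D$ satisfies $\bar\beta=0$.*

*Proof.* Let $f$ be the symbol of $F$. Conjugation by $1+x^\beta s$ adds $x^\beta(f[\beta]-f)s$ and higher terms to $F$. By induction on $\beta$, we obtain $S$ such that $F_0=S^{-1}FS$ involves only $x^\beta$ with $\bar\beta=0$. These $x^\beta$ are central.

If a series commutes with $F_0$, so does the sum of its terms with $\bar\beta\ne0$. A minimal term $x^\beta g$ of this sum would satisfy $(f[\beta]-f)g=0$. So the sum vanishes. Finally, conjugation by $S$ does not change minimal terms. $\square$

**Lemma 2.2.** *If $D\in\hat{\mathcal D}$ commutes with $\tau$, then its symbol $f$ is $W$-invariant.*

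*Proof.* Fix $i$ and set $x_j=0$ for $j\ne i$. Then $D$ commutes with $\Gamma\psi_i$. Adjoin $T^{\bar\alpha_i/2}$. By (1.1) and (1.2), the operator
$$B=T^{\bar\alpha_i/2}+(1-x_i)T^{-\bar\alpha_i/2}$$
also commutes with $\Gamma\psi_i$. The proof of Lemma 2.1 gives $S=\sum x_i^ms_m$, $s_0=1$, that conjugates both $B$ and $D$ to their symbols. The equation for $B$ is a two-term recursion, with solution
$$s_m=\frac{q_i^m}{(q_i;q_i)_m\,(q_iT^{\bar\alpha_i};q_i)_m}.$$

The coefficient of $x_i^m$ in $DS=Sf$ shows that $(f[m\alpha_i]-f)s_m$ is an $\mathbb F[P]$-linear combination of $s_0,\dots,s_{m-1}$. Hence $1-q_i^mT^{\bar\alpha_i}$ divides $f[m\alpha_i]-f$. Modulo this element, $f[m\alpha_i]$ equals the image of $f$ under the $i$-th simple reflection. So the difference between $f$ and its reflection is divisible by infinitely many pairwise coprime nonunits, and is zero. $\square$

*Proof of Theorem 1.3.* In indefinite type, $Q_+$ meets the radical only in $0$ [Kac, Theorem 4.3]. By Lemma 2.1, an element of $\mathcal T$ is therefore determined by its symbol.

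By Lemma 2.2, it remains to show that $W$ has no nonzero finite orbit in $V$. Such an orbit would span $V$. Then $W$ would be finite and would preserve a positive definite form. An invariant form of an irreducible reflection group is unique up to a scalar. So the form on $Q$ would be positive semidefinite, and $A$ would be finite or affine. $\square$

## 3. Elliptic Macdonald–Ruijsenaars operators

In Sections 3–5, $A$ is affine and not of type $A_{2r}^{(2)}$, and $q\in\mathbb C^\times$. For $\beta\in\Phi$ put $d_\beta=(\beta,\beta)/2$. Put $m_\beta=1$ if $A$ is untwisted and $m_\beta=d_\beta$ otherwise. The real roots of $A$ are $\beta+m_\beta\mathbb Z\delta$. Let
$$h=1+\operatorname{ht}\theta,\qquad b(\beta)=\frac12\sum_{\nu>0}\frac{m_\beta}{m_\nu}(\nu,\beta^\vee).$$
Thus $b(\beta)$ is the height of the coroot $\beta^\vee$ in the untwisted case, and of $\beta$ in the twisted case.

We use the Kronecker function
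$$\sigma(X,z;p)=\frac{(p;p)_\infty^2\,\vartheta(Xz)}{\vartheta(X)\vartheta(z)},\qquad \vartheta(X)=(X;p)_\infty(p/X;p)_\infty .$$
It satisfies $\sigma(X^{-1},z^{-1})=-\sigma(X,z)$ and $\sigma(X,z^{-1})=X\sigma(X,p/z)$. Write $\sigma_\beta(X,z)=\sigma(X,z;p^{m_\beta})$.

Consider meromorphic functions on the torus with characters $X^\beta$, $\beta\in\mathbb Z\Phi$. The group $P\rtimes W$ acts on them by $T^\lambda(X^\beta)=q^{(\lambda,\beta)}X^\beta$ and $w(X^\beta)=X^{w\beta}$. It also acts on $V$ by affine maps.

A pair $a=(\beta,n)\in\Phi\times\mathbb Z$ defines a wall $(v,\beta^\vee)=n$ in $V$, the reflection $s_a=T^{n\beta}s_\beta$ in this wall, and a monomial $X^a=q^{nd_\beta}X^\beta$. The group permutes these monomials, and hence the pairs. Set
$$R_a=\sigma_\beta(X^a,t)-\sigma_\beta(X^a,t^{-b(\beta)})\,s_a .\tag{3.1}$$
We need the following Yang–Baxter equation.

**Theorem 3.1** ([KH]; [Ko, Theorems 5.1 and 5.2]). *Let $\beta_1,\dots,\beta_n$ be the positive roots of a root system of rank two, in angular order. Let $m_\beta$ be constant or proportional to $(\beta,\beta)$, let $t_\beta$ depend only on the length of $\beta$, and let $z_\beta=\exp(m_\beta(\xi,\beta^\vee))$ with arbitrary $\xi$. Then the operators $R_\beta=\sigma_\beta(X^\beta,t_\beta)-\sigma_\beta(X^\beta,z_\beta)s_\beta$ satisfy*
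$$R_{\beta_1}\cdots R_{\beta_n}=R_{\beta_n}\cdots R_{\beta_1}.$$
*In type $B_2$ with $m_\beta=1$, this remains true if on the short roots $\sigma(X,z;p)$ is replaced by a fixed linear combination of $\sigma(\pm X,z;p)$ and $z^{1/2}\sigma(\pm p^{1/2}X,z;p)$.*

Let $C$ be the alcove given by $-1<(v,\beta^\vee)<0$ for all $\beta>0$. For $\lambda\in P_+$, choose a minimal gallery from $C$ to $\lambda+C$. It crosses the walls $(\beta,n)$ with $\beta>0$ and $0\le n<(\lambda,\beta^\vee)$, in some order $a_1,\dots,a_N$, where $N=2\operatorname{ht}\lambda$. Write $a_k=(\beta_k,n_k)$, and set
$$Y^\lambda=R_{a_1}\cdots R_{a_N}T^\lambda .$$

Two minimal galleries with the same ends differ by moves around faces of codimension two. After a shift of $X$, each move is an instance of Theorem 3.1. So the product of the $R_a$ along a minimal gallery starting at $C$ depends only on its end. Since $T^\lambda R_aT^{-\lambda}=R_{T^\lambda a}$, concatenation of galleries gives $Y^\lambda Y^\mu=Y^{\lambda+\mu}$.

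**Definition.** Write $Y^\lambda=\sum_{w\in W}D_ww$, with difference operators $D_w$. The *elliptic Macdonald–Ruijsenaars operator* is $L_\lambda=\sum_wD_w$.

To expand it, let $J\subset\{1,\dots,N\}$. Let $u_k$ be the product of the $s_{a_j}$ with $j\in J$ and $j<k$, in increasing order of $j$. Let $w_k\in W$ be the linear part of $u_k$. Write $u_{N+1}T^\lambda=T^{\mu(J)}w_{N+1}$. Then
$$L_\lambda=\sum_J\ \prod_{k\notin J}\sigma_{\beta_k}(X^{u_ka_k},t)\ \prod_{k\in J}\bigl(-\sigma_{\beta_k}(X^{u_ka_k},t^{-b(\beta_k)})\bigr)\ T^{\mu(J)}.\tag{3.2}$$

Apply $u_{k+1}$ to the alcove reached after $k$ steps. This gives the *folded gallery* of $J$, which goes from $C$ to $\mu(J)+w_{N+1}C$. It stays in place at the steps $k\in J$. At a step $k\notin J$ it crosses one wall, in the direction of the root $\gamma_k=w_k\beta_k$.

The next proposition is essentially in [KH, Ko]. We include the proof because our choice of lattice differs from theirs for untwisted, non-simply-laced $A$.

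**Proposition 3.2.** *The operators $L_\lambda$ are $W$-invariant, and $L_\lambda L_\mu=L_{\lambda+\mu}$. For $\mu\in W\lambda$, the coefficient of $T^\mu$ in $L_\lambda$ is*
$$\prod_{\beta\in\Phi}\ \prod_{0\le n<(\mu,\beta^\vee)}\sigma_\beta(q^{nd_\beta}X^\beta,t).\tag{3.3}$$
*All other shifts satisfy $|\mu|<|\lambda|$.*

*Proof.* Let $1\le j\le r$ and $R_j=R_{(\alpha_j,0)}$. Since $b(\alpha_j)=1$, we have $R_j=(1+s_j)\circ\sigma_{\alpha_j}(X^{\alpha_j},t)$. So the image of $R_j$ is the space of $s_j$-invariant functions.

If $(\lambda,\alpha_j)>0$, a minimal gallery can begin with the wall $(\alpha_j,0)$, so $Y^\lambda=R_j(\cdots)$. If $(\lambda,\alpha_j)=0$, a minimal gallery from $C$ to $\lambda+s_jC$ can either begin or end with this wall, so $Y^\lambda R_j=R_j(\cdots)$. In both cases $Y^\lambda$ preserves the $s_j$-invariant functions.

Thus $Y^\lambda$ preserves $W$-invariant functions, and it agrees with $L_\lambda$ on them. As $q$ is not a root of unity, a difference operator is determined by its action on invariant functions. This gives the first two assertions.

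If $\mu=\mu(J)$ is dominant, the folded gallery crosses at least $2\operatorname{ht}\mu$ walls. Hence $2\operatorname{ht}\mu\le N-|J|$, and $\operatorname{ht}\mu<\operatorname{ht}\lambda$ unless $J=\emptyset$. The remaining assertions follow by $W$-invariance. $\square$

## 4. The Toda limit

Following the limiting procedure of Inozemtsev [I] and Ruijsenaars [Ru], substitute
$$X^{\alpha_i}=tx_i\quad(1\le i\le r),\qquad p=t^hK,\qquad T^\mu\mapsto t^{\operatorname{ht}\mu}T^\mu .\tag{4.1}$$
The last substitution is conjugation by a function. Let $L_\lambda(t)$ be $t^{-\operatorname{ht}\lambda}$ times the image of $L_\lambda$. We still have $L_\lambda(t)L_\mu(t)=L_{\lambda+\mu}(t)$.

Put $\Lambda=\mathbb Z[q^{\pm1}][x_0,\dots,x_r]$. Call a monomial $q^jt^ax^\beta$ *small* if $a>0$ and $\beta\in Q_+$. The letters $U,U'$ denote elements of $1+t\Lambda[[t]]$, which may vary from formula to formula.

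**Lemma 4.1.** *If $X$, $z$, $p/X$ and $p/z$ are small, then*
$$\sigma(X,z;p)=U-\frac p{Xz}U',\qquad \sigma(X,z^{-1};p)=XU-zU'.$$

*Proof.* Put $F(X,z)=\sum_{i,j\ge0}X^iz^jp^{ij}$. Kronecker's classical expansion is $\sigma(X,z)=F(X,z)-\frac p{Xz}F(p/X,p/z)$. The second formula follows from $\sigma(X,z^{-1})=X\sigma(X,p/z)$. $\square$

These series converge for small $t$, so our formal limits are also limits of functions.

For $w\in W$ and $\beta>0$, define
$$e(w,\beta)=\tfrac12\bigl(\ell(ws_\beta)-\ell(w)+1\bigr).$$
The upper bound in the next lemma is the familiar estimate for the length of a reflection. The lower bound is the additional fact needed in the elliptic case.

**Lemma 4.2.** *If $\beta>0$ and $\gamma=w\beta>0$, then*
$$\max\bigl(1,\ \operatorname{ht}\gamma+b(\beta)-m_\beta h+1\bigr)\le e(w,\beta)\le\min\bigl(\operatorname{ht}\gamma,\ b(\beta)\bigr).$$
*In particular, $\operatorname{ht}\gamma$ and $b(\beta)$ lie strictly between $0$ and $m_\beta h$.*

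*Proof.* Let $\Sigma=\{\nu\in\Phi:(\nu,\beta)>0,\ \nu\ne\beta\}$. It carries the involution $\nu^*=-s_\beta\nu$. For $\nu\in\Sigma$ put
$$\eta=\tfrac12(\operatorname{sgn}\nu+\operatorname{sgn}\nu^*),\qquad \eta'=\tfrac12(\operatorname{sgn}w\nu+\operatorname{sgn}w\nu^*),$$
$$y=(\beta,\nu^\vee),\qquad y'=\frac{m_\beta}{m_\nu}(\nu,\beta^\vee).$$
Since $\nu+\nu^*$ is a positive multiple of $\beta$, both $\eta$ and $\eta'$ lie in $\{0,1\}$. The numbers $y,y'$ are positive integers, and all four numbers are invariant under the involution.

We have $\ell(w)=\frac14\sum_{\nu\in\Phi}(1-\operatorname{sgn}\nu\,\operatorname{sgn}w\nu)$. In this sum, and in the sums defining $\operatorname{ht}$ and $b$, group together $\pm\nu$ and $\pm\nu^*$. We get
$$e(w,\beta)=1+\tfrac12\sum_\Sigma\eta\eta',\qquad \operatorname{ht}\gamma=1+\tfrac12\sum_\Sigma y\eta',\qquad b(\beta)=1+\tfrac12\sum_\Sigma y'\eta .\tag{4.2}$$
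This proves the upper bound and $e\ge1$.

Next we claim that
$$\sum_\Sigma yy'=2m_\beta h-4.\tag{4.3}$$
The quadratic form $v\mapsto\sum_{\nu\in\Phi}(v,\nu)^2/(d_\nu m_\nu)$ is $W$-invariant, so it is proportional to $(v,v)$. Hence $m_\beta^{-1}(4+\sum_\Sigma yy')$ does not depend on $\beta$. For $\beta=\theta$ and $w=1$ we have $m_\beta=1$ and $y'=\eta'=1$ on $\Sigma$. Then (4.2) gives $\sum_\Sigma yy'=2(h-2)$, which proves (4.3).

Finally, $y\eta'+y'\eta-\eta\eta'\le y+y'-1\le yy'$. Summing over $\Sigma$ gives $\operatorname{ht}\gamma+b(\beta)-e(w,\beta)\le m_\beta h-1$. $\square$

Fix $J$, and abbreviate $e_k=e(w_k,\beta_k)$, $b_k=b(\beta_k)$ and $m_k=m_{\beta_k}$. Define $y_k$ by $X^{u_ka_k}=t^{\operatorname{ht}\gamma_k}y_k$. It is a power of $q$ times the Laurent monomial $x^{\gamma_k}$ in $x_1,\dots,x_r$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. Put
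$$g_k=\begin{cases}
1-[\gamma_k=\theta]\,Ky_k^{-1},&k\notin J,\ \gamma_k>0,\\
1-[\operatorname{ht}\gamma_k=-1]\,y_k^{-1},&k\notin J,\ \gamma_k<0,\\
[e_k=b_k]-[e_k=\operatorname{ht}\gamma_k]\,y_k,&k\in J,\ \gamma_k>0,\\
[e_k=0]-[e_k=m_kh+\operatorname{ht}\gamma_k-b_k]\,K^{m_k}y_k,&k\in J,\ \gamma_k<0.
\end{cases}$$

**Theorem 4.3.** *The coefficients of $L_\lambda(t)$ lie in $\Lambda[[t]]$. The limit $H_\lambda=L_\lambda(0)$ is*
$$H_\lambda=\sum_Jg_1\cdots g_N\,T^{\mu(J)},$$
*and it satisfies Theorem 1.1(a).*

*Proof.* For $\gamma>0$, both $\gamma$ and $m_\gamma\delta-\gamma$ lie in $Q_+$. So Lemma 4.1 applies to each factor of (3.2), after inverting both arguments if $\gamma_k<0$. Up to multiplying each of the two monomials by a series $U$, the factor equals
$$\begin{array}{ll}
1-t^{m_kh-\operatorname{ht}\gamma_k-1}K^{m_k}y_k^{-1}&(k\notin J,\ \gamma_k>0),\\
t-t^{-\operatorname{ht}\gamma_k}y_k^{-1}&(k\notin J,\ \gamma_k<0),\\
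t^{b_k}-t^{\operatorname{ht}\gamma_k}y_k&(k\in J,\ \gamma_k>0),\\
1-t^{m_kh+\operatorname{ht}\gamma_k-b_k}K^{m_k}y_k&(k\in J,\ \gamma_k<0).
\end{array}$$

In the first line the exponent of $t$ is nonnegative. It vanishes only if $m_k\delta-\gamma_k=\alpha_0$. Hence for $k\notin J$ the factor lies in $t^{[\gamma_k<0]}(g_k+t\Lambda[[t]])$.

For $k\in J$ the factor lies in $t^{e_k}(g_k+t\Lambda[[t]])$. If $\gamma_k>0$, this is the upper bound of Lemma 4.2. If $\gamma_k<0$, it is the lower bound applied to $w_ks_{\beta_k}$, since $e(w_ks_{\beta_k},\beta_k)=1-e_k$.

It remains to add the exponents. Write $w=w_{N+1}$ and $\mu=\mu(J)$. By telescoping,
$$\sum_{k\in J}e_k=\tfrac12(|J|+\ell(w)).$$
The function $\sum_{\gamma>0}\lceil(v,\gamma^\vee)\rceil$ is constant on alcoves. It equals $0$ on $C$ and $2\operatorname{ht}\mu+\ell(w)$ on $\mu+wC$. Along the folded gallery it changes by $\operatorname{sgn}\gamma_k$ at each step $k\notin J$. Therefore
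$$\#\{k\notin J:\gamma_k<0\}=\tfrac12\bigl(N-|J|-2\operatorname{ht}\mu-\ell(w)\bigr).$$
The total exponent is $\operatorname{ht}(\lambda-\mu)$, which is exactly the power removed in the definition of $L_\lambda(t)$. This proves the formula for $H_\lambda$.

For $\mu\in W\lambda$, the product (3.3) has $\operatorname{ht}(\lambda-\mu)$ factors with $\beta<0$. By the first two lines above, it equals $t^{\operatorname{ht}(\lambda-\mu)}(\pi_\mu+O(t))$. Proposition 3.2 now gives Theorem 1.1(a). $\square$

## 5. Computation of the quasi-minuscule Hamiltonian

Let $\varphi$ be the dominant short root and $O=W\varphi$. If all roots have the same length, we call them short. For $\mu\in O$ we have $|(\mu,\alpha_i^\vee)|\le1$ unless $\mu=\pm\bar\alpha_i$. Put
$$I_s=\{i\in I:\bar\alpha_i\in O\},\qquad \mathcal E=\{\{i,j\}\subset I_s:a_{ij}=-1\}.$$
For $\mu\in O$ put $S(\mu)=\{i\in I:(\mu,\alpha_i)<0\}$. This set is nonempty, since $(\mu,\delta)=0$.

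**Lemma 5.1.** *For $\mu\in O$, exactly one of the following holds:*

1. *$\mu=-\bar\alpha_i$ with $i\in I_s$, and $S(\mu)=\{i\}$.*
2. *$\mu=-\bar\alpha_i-\bar\alpha_j$ with $\{i,j\}\in\mathcal E$, and $S(\mu)=\{i,j\}$.*
3. *The $\alpha_i$, $i\in S(\mu)$, are pairwise orthogonal, and $(\mu,\alpha_i^\vee)=-1$ for each of them.*

*Proof.* Outside case 1, all negative pairings equal $-1$. If $i,j\in S(\mu)$ are adjacent, then $(s_i\mu,\alpha_j^\vee)=-1+a_{ji}\le-2$. Hence $\mu+\bar\alpha_i=-\bar\alpha_j$, $j\in I_s$ and $a_{ji}=-1$. The same holds with $i$ and $j$ exchanged, so we are in case 2. $\square$

Call a pair $(\mu,S)$ *regular* if $\mu\in O$ and $S$ is a possibly empty set of pairwise orthogonal nodes with $(\mu,\alpha_i^\vee)=-1$ for $i\in S$. Write $\alpha_S=\sum_{i\in S}\alpha_i$. Then $\mu+\bar\alpha_S=(\prod_{i\in S}s_i)\mu$. So $(\mu,S)\mapsto(-\mu-\bar\alpha_S,S)$ is an involution on regular pairs.

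**Proposition 5.2.** *For some polynomial $c(K)$,*
$$H_\varphi=\sum_{\mu\in O}\pi_\mu T^\mu-(1+q)\sum_{i\in I_s}x_i+q\sum_{\{i,j\}\in\mathcal E}x_ix_j+c(K).\tag{5.1}$$
*This operator commutes with $\tau$.*

*Proof.* The walls separating $C$ from $\varphi+C$ are $(\varphi,1)$ and certain walls $(\beta,0)$. The first is a wall of $\varphi+C$, so we may cross it last. For $\beta=\varphi$ and $w=1$ we have $y=\eta=1$ on $\Sigma$. So (4.2) and (4.3) give $b(\varphi)=h-1$, and
$$R_{(\varphi,1)}T^\varphi=\sigma(qX^\varphi,t)T^\varphi-\sigma(qX^\varphi,t^{1-h})s_\varphi .$$
The other factors of $Y^\varphi$ contain only elements of $W$. Hence, for some functions $c_\mu$,
$$L_\varphi=\sum_{\mu\in O}c_\mu\bigl(\sigma(qX^\mu,t)T^\mu-\sigma(qX^\mu,t^{1-h})\bigr).$$
By (3.3), $c_\mu$ is (3.3) with the factor $\sigma(qX^\mu,t)$ omitted. Thus
$$c_\mu=t^{\operatorname{ht}(\varphi-\mu)-[\mu<0]}(\pi'_\mu+O(t)),\qquad \pi'_\mu=\prod_{i\in S(\mu)}(1-x_i).$$

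By Lemma 4.1, the contribution of $\mu$ to the coefficient of $T^0$ in $H_\varphi$ is
$$\pi'_\mu\bigl([\operatorname{ht}\mu=h-1]-qx^\mu\bigr)\ \ \text{if }\mu>0,\qquad \pi'_\mu\bigl([\operatorname{ht}\mu=-1]-qx^{\delta+\mu}\bigr)\ \ \text{if }\mu<0 .$$
The brackets are nonzero exactly when $\mu=-\bar\alpha_i$ with $i\in I_s$. Let $\hat O$ be the set of real roots $\nu$ with $\bar\nu\in O$ such that $\nu$ and $\delta-\nu$ are positive. The coefficient of $T^0$ is then
$$\sum_{i\in I_s}(1-x_i)-q\sum_{\nu\in\hat O}\ \sum_{S\subset S(\bar\nu)}(-1)^{|S|}x^{\nu+\alpha_S}.$$

By Lemma 5.1, the pairs $(\bar\nu,S)$ that are not regular have $\nu+\alpha_S=\delta$, and contribute multiples of $K$. For a regular pair, $\nu'=\nu+\alpha_S$ again lies in $\hat O$, because $s_i$ permutes the positive roots other than $\alpha_i$. The coefficient of $x^{\nu'}$ in the double sum is thus $\sum(-1)^{|S|}$, taken over all $S$ for which $(-\bar\nu',S)$ is regular. This is $1$, $-1$ or $0$ in cases 1, 2 and 3 respectively. So the double sum is $\sum_{I_s}x_i-\sum_{\mathcal E}x_ix_j$ plus a multiple of $K$. This proves (5.1).

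Now expand (5.1). Omitting $c(K)$, we get
$$\sum_{\rm reg}(-1)^{|S|}x^{\alpha_S}T^\mu+\sum_{I_s}\Bigl(-(1+q)x_i+\bigl(q^{-1}x_i^2-(1+q^{-1})x_i\bigr)T^{-\bar\alpha_i}\Bigr)+\sum_{\mathcal E}x_ix_j\bigl(q+T^{-\bar\alpha_i-\bar\alpha_j}\bigr).$$
By (1.2), conjugation by $\Psi$ replaces $\pi_\mu$ with $\prod_{i\in S(-\mu)}(q_ix_i;q_i)_{(\mu,\alpha_i^\vee)}$. Using the involution on regular pairs, we can write the result as
$$\sum_{\rm reg}\prod_{i\in S}(-q_ix_i)\,T^{\mu+\bar\alpha_S}+\sum_{I_s}\Bigl(-(1+q)x_i+\bigl(q^3x_i^2-(q+q^2)x_i\bigr)T^{\bar\alpha_i}\Bigr)+\sum_{\mathcal E}x_ix_j\bigl(q+q^2T^{\bar\alpha_i+\bar\alpha_j}\bigr).$$
By (1.1), conjugation by $\Gamma$ takes each of these three sums to the corresponding sum in the previous display. $\square$

## 6. The type $A_{2r}^{(2)}$

Here $\Phi$ is of type $B_r$ (for $r=1$, two short roots), and $P$ is its root lattice. We have $\delta=\alpha_0+2\varphi$, $h=2r+1$ and $q_0=q^4$. The short real roots are $O+\mathbb Z\delta$. Put $m_\beta=1$ for all $\beta$. Put $b(\beta)=\operatorname{ht}\beta$ for long $\beta$, and $b(\beta)=2\operatorname{ht}\beta$ for short $\beta$; this is linear in $\beta^\vee$.

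Define
$$\tilde\sigma(X,y)=\sigma(X,y^2;p)+y\,\sigma(pX^2,y^2;p^2)-t^{-1}pXy\,\sigma(pX^2,py^2;p^2).\tag{6.1}$$
The last two terms are multiples of the even and odd parts of $y\sigma(p^{1/2}X,y^2;p)$ as a function of $X$. So $\tilde\sigma$ is one of the combinations allowed in Theorem 3.1, and $\tilde\sigma(X^{-1},y^{-1})=-\tilde\sigma(X,y)$.

For $a=(\beta,n)$ with $\beta$ short and $n$ even, replace (3.1) by
$$R_a=\tilde\sigma(X^a,t)-\tilde\sigma(X^a,t^{-\operatorname{ht}\beta})s_a .$$
Keep (3.1) for all other $a$. These $L_\lambda$ belong to van Diejen's family of elliptic operators (see [Ko]).

The group $P\rtimes W$ preserves the parity of $n$ for short $\beta$. On a face of type $B_2$, all short walls have the same parity. So Section 3 applies, with $\tilde\sigma$ in the corresponding factors of (3.2) and (3.3).

**Proposition 6.1.** *The coefficients of $L_\lambda(t)$ lie in $\Lambda[[t]]$. The operators $H_\lambda=L_\lambda(0)$ satisfy Theorem 1.1(a) and Proposition 5.2.*

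*Proof.* In type $B_r^{(1)}$ the values of $h$ and $b$ are $2r$ and $b'(\beta)=\operatorname{ht}\beta^\vee$, and $b'\le b\le b'+1$. So Lemma 4.2 for $B_r^{(1)}$ implies the same inequalities for the present $h$ and $b$. The estimates in the proof of Theorem 4.3 therefore hold for every factor given by $\sigma$, and for the first term of (6.1) when $k\in J$. A factor $\sigma$ with $k\notin J$ and $\gamma_k>0$ now tends to $1$.

For the remaining terms let $X=q^nX^\gamma$, with $\gamma=\gamma_k$ short, and put $j=\operatorname{ht}\gamma$. Then $0<|j|\le r$. By Lemma 4.1, the third term of (6.1) is
$$-t^{-1}p\bigl(XyU-(Xy)^{-1}U'\bigr).$$
All monomials below have their $x$-exponents in $Q_+$.

Suppose that $k\notin J$, so $y=t$. The second term is $tU-pt^{-1}X^{-2}U'$. The first is $U-pt^{-2}X^{-1}U'$ if $j>0$, and $t^2U-X^{-1}U'$ if $j<0$. The monomial $pt^{-2}X^{-1}$ has order at least $0$ in $t$, and for $j>0$ its two occurrences cancel modulo $t$. We obtain
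$$\tilde\sigma(X,t)=\begin{cases}1-[\gamma=\varphi]\,q_0^{-n/2}x_0+O(t),&\gamma>0,\\ t\bigl(1-[\gamma=-\alpha_r]\,q^{-n}x_r\bigr)+O(t^2),&\gamma<0.\end{cases}$$
These are the required orders, and they give the extreme coefficients $\pi_\mu$.

Suppose that $k\in J$, so $y=t^{-c}$ with $c=\operatorname{ht}\beta_k\le r$. The second and third terms consist of monomials of orders
$$c,\qquad h+2j-c,\qquad 2r\pm(j-c),$$
multiplied by series $U$. We must show that each order is at least $e_k$. We use $e(w,\beta)=e(w^{-1},w\beta)$, valid for $w\beta>0$.

If $j>0$, this identity and Lemma 4.2 give $e_k\le\min(j,c)$, which suffices. If $j<0$, then $e_k\le0$, and only $h+2j-c$ can be negative. With $w'=w_ks_{\beta_k}$ we have
$$1-e_k=e(w'^{-1},-\gamma)\ge c+2|j|-h+1,$$
as required. The count of exponents in Theorem 4.3 is unchanged.

Finally, the wall $(\varphi,1)$ has odd $n$, and $b(\varphi)=h-1$. So the proofs in Section 5 apply as written. $\square$

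## 7. Proof of the main theorem

Let $A$ be any affine matrix. We have constructed $H_\lambda$ with properties (a) and (d). The identities in (a) are polynomial in $q^{\pm1}$, so they hold over $\mathbb F$. The computation that $H_\varphi$ commutes with $\tau$ is also valid over $\mathbb F$.

The operator $H_\varphi$ is nondegenerate, and its centralizer contains $\tau$ and all the $H_\lambda$. This centralizer is commutative by Lemma 2.1. Hence $H_\lambda\in\mathcal T$.

**Proposition 7.1.** *Suppose that $D\in\hat{\mathcal D}$ commutes with $\tau$, and that its shifts satisfy $|\mu|\le n$. Then $D=\sum_{|\lambda|\le n}g_\lambda(K)H_\lambda$, with unique $g_\lambda\in\mathbb F[[K]]$. If $D\in\mathcal D$, then the $g_\lambda$ are polynomials.*

*Proof.* By Lemma 2.2 and (1.3), the symbols of the $H_\lambda$ form a basis of $\mathbb F[P]^W$, unitriangular with respect to the orbit sums. This gives uniqueness.

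If $D\ne0$, its minimal exponents are multiples of $\delta$, by Lemma 2.1. So $D=K^mD'$, where $D'$ has a nonzero symbol. This symbol is $W$-invariant. Subtract from $D'$ the combination of the $H_\lambda$, $|\lambda|\le n$, that has the same symbol, and repeat. This gives the expansion.

Let $D\in\mathcal D$, and subtract the terms with polynomial $g_\lambda$. If any remain, choose one with $|\lambda|$ maximal. The coefficient of $T^\lambda$ is then $g_\lambda(K)\pi_\lambda$, and it is a polynomial. Since $\pi_\lambda\in1+x_0\mathbb F[x_0]$, its part involving only powers of $K$ is $g_\lambda(K)$. So $g_\lambda$ is a polynomial, a contradiction. $\square$

*Proof of Theorem 1.1(b).* Proposition 7.1 gives the basis. Let $H\in\mathcal T\setminus\mathbb F[K]$. After subtracting a polynomial in $K$ and dividing by a power of $K$, we may assume that its symbol is nonconstant. Then the centralizer of $H$ in $\tilde{\mathcal D}$ is commutative and contains $\tau$. So every element of $\mathcal D$ commuting with $H$ lies in $\mathcal T$. $\square$

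*Proof of Theorem 1.1(c).* The coefficients of operators in $\mathcal D/(K-c)$ are Laurent polynomials in $x_1,\dots,x_r$. Choose a total order on $P$ that is compatible with addition and refines the order by height. The leading term of $H_\lambda$ is $\pi_\lambda T^\lambda=\psi_0^{-1}T^\lambda\psi_0$. Here, and below, conjugation by $\psi_i$ means the rational expression (1.2).

Let $D\ne0$ commute with all the $H_\lambda$. Write its leading term as $g(x)\psi_0^{-1}T^\mu\psi_0$, with $g$ rational. This term commutes with the leading terms of the $H_\lambda$. So $g$ is invariant under all shifts, and is constant. The leading coefficient is therefore a rational function of $x_0$ that is regular and nonzero at $x_0=0$. As it is a Laurent polynomial, the monomial $T^\mu$ occurs in $D$.

The operator $D'=\Gamma^{-1}D\Gamma$ commutes with $\Gamma^{-1}H_\lambda\Gamma=\Psi H_\lambda\Psi^{-1}$. The leading term of the latter is $\Psi_+T^\lambda\Psi_+^{-1}$, where $\Psi_+=\psi_1\cdots\psi_r$. By the same argument, the leading term of $D'$ is a constant times $\Psi_+T^{\mu'}\Psi_+^{-1}$. Its coefficient must be a Laurent polynomial. By (1.2), $\mu'$ is dominant and the monomial $T^{\mu'}$ occurs in $D'$.

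By (1.1), $D$ and $D'$ have the same terms free of $x$. Hence $\mu=\mu'$ is dominant, and subtracting a multiple of $H_\mu$ lowers the leading shift of $D$. Only finitely many dominant weights lie below $\mu$. So $D$ is a linear combination of the $H_\lambda$. $\square$

## 8. Relation to Whittaker functions on quantum groups

Let $A$ be untwisted, $\mathbb F=\mathbb C((\hbar))$, $v=e^\hbar$, $v_i=v^{d_i}$ and $q=v^{-2}$. We use the conventions of [L]. The subalgebras $U^\pm$ are copies of the algebra $\mathbf f$, which is spanned by words $l=l_1\cdots l_n$ in the alphabet $I$. It has a nondegenerate bilinear form, with $(i,i)=(1-v_i^{-2})^{-1}$.

An orientation defines a skew form on $Q$ with $\omega(\alpha_i,\alpha_j)=\pm(\alpha_i,\alpha_j)$ for $i\ne j$. Put
$$\varepsilon(l)=v^{\frac12\sum_{s<s'}\omega(\alpha_{l_s},\alpha_{l_{s'}})}.$$
By [E, Proposition 4.1], $\varepsilon$ is a linear form on $\mathbf f$. So is $\bar\varepsilon$, its composition with reversal of words. On words, $\bar\varepsilon(l)=\varepsilon(l)^{-1}$.

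For a weight $\mu$ of critical level, $\mu+\rho$ has level zero. Let $\mathcal O$ be the algebra of functions of such $\mu$ generated by
$$\kappa_\lambda=v^{(\lambda,\mu+\rho)}\quad(\lambda\in P),\qquad \Gamma=v^{(\mu+\rho,\mu+\rho)}.$$
Consider formal sums, over $\beta\in Q_+$, of elements $fge$ with $f\in U^-_{-\beta}$, $g\in\mathcal O$ and $e\in U^+_\beta$. Their restriction to Whittaker functions is
$$\operatorname{Wh}(fge)=\varepsilon(f)\varepsilon(e)\,y^\beta g.$$
Here the $y_i$ commute, and $g(\mu)y^\beta=y^\beta g(\mu-\beta)$.

This is the operator $D_Y$ of [E], conjugated by $e^\rho$, with $y_i=\beta_ie^{-\alpha_i}$ for the constants $\beta_i$ chosen there. The identification is up to the sign of the coordinate on $\mathfrak h$ and reversal of the orientation. Put
$$T^\lambda=\kappa_{2\lambda},\qquad x_i=-(v_i-v_i^{-1})^2\,y_i\kappa_{\bar\alpha_i}.$$
The $x_i$ commute, and the relations of Section 1 hold. Our $K$ is a nonzero multiple of the parameter $K$ of [E].

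If $Z$ is central, then $fge\cdot Z=fgZe$. The powers of $v$ produced by $\varepsilon$ on the two sides of $Z$ cancel, so
$$\operatorname{Wh}(YZ)=\operatorname{Wh}(Y)\operatorname{Wh}(Z).$$
In particular, the images of central elements commute.

We apply this to the quantum Casimir. Let $b$ and $b^*$ run over dual bases of $\mathbf f_\nu$. Let $b^{\rm rev}$ be the reversal of $b$, and put $c(\nu)=\frac12(\nu,\nu)-\sum\nu_id_i$. By [L, Section 6.1], $\Gamma\Omega$ is central, where
$$\Omega=\sum_{\nu\in Q_+}v^{-c(\nu)}\sum_b(b^{\rm rev})^-\,\kappa_{\bar\nu}\,(b^*)^+ .$$
In finite type, the next lemma is the observation of [FFJMM].

**Lemma 8.1.** *For every orientation, $\operatorname{Wh}(\Gamma\Omega)=g(K)\tau$ for some $g\in1+K\mathbb F[[K]]$.*

*Proof.* Define $u_\nu\in\mathbf f_\nu$ by $(u_\nu,\cdot)=\varepsilon$. Since $\prod_i(y_i\kappa_{\bar\alpha_i})^{\nu_i}=v^{-c(\nu)}y^\nu\kappa_{\bar\nu}$, we have $\operatorname{Wh}(\Gamma\Omega)=\Gamma\sum s_\nu x^\nu$, where
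$$s_\nu=\bar\varepsilon(u_\nu)\prod_i\bigl(-(v_i-v_i^{-1})^2\bigr)^{-\nu_i}.$$

Fix $\nu$, and set
$$A_i=(1-v_i^{-2})v^{\omega(\nu,\alpha_i)/2}\,u_{\nu-\alpha_i}\cdot i,\qquad B_i=(1-v_i^{-2})v^{-\omega(\nu,\alpha_i)/2}\,i\cdot u_{\nu-\alpha_i}.$$
Then $\bar\varepsilon(A_i)=\bar\varepsilon(B_i)=(1-v_i^{-2})\bar\varepsilon(u_{\nu-\alpha_i})$.

Write $\langle\beta,\beta'\rangle=(\beta,\beta')+\omega(\beta,\beta')$. For a word $l$ of weight $\nu$, let $l_{<s}$ and $l_{>s}$ be the weights of its parts before and after position $s$. The formulas for the adjoints of multiplication by a generator [L, 1.2.13] give
$$(A_i,l)=\varepsilon(l)\sum_{s:\,l_s=i}v^{\langle l_{>s},\alpha_i\rangle},\qquad (B_i,l)=\varepsilon(l)\sum_{s:\,l_s=i}v^{\langle\alpha_i,l_{<s}\rangle}.$$

If the orientation is acyclic and $\nu\ne0$, choose $i$ in the support of $\nu$ with $\langle\alpha_j,\alpha_i\rangle=0$ for all other $j$ in the support. Then $(v_i^2-1)A_i=(v_i^{2\nu_i}-1)u_\nu$. Applying $\bar\varepsilon$ gives
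$$s_{\nu-\alpha_i}=(1-q_i^{-\nu_i})s_\nu .\tag{8.1}$$
The coefficients of $\Psi$ satisfy (8.1) for every $i$. So $\sum s_\nu x^\nu=\Psi$.

Otherwise the diagram is an oriented cycle, and we label it so that $\langle\alpha_j,\alpha_i\rangle=2\delta_{j,i}-2\delta_{j,i+1}$. Put $n=\nu_i-\nu_{i+1}$. Let $N_s$ be the number of letters $i$ after position $s$, minus the number of letters $i+1$ after it. Telescoping gives
$$v^{2n}-1=(v^2-1)\sum_{l_s=i}v^{2N_s}+(v^{-2}-1)\sum_{l_s=i+1}v^{2N_s}.$$
At a position with $l_s=i+1$ we have $\langle\alpha_{i+1},l_{<s}\rangle=2(N_s-n-1)$. Therefore $(v^{2n}-1)u_\nu=(v^2-1)(A_i-v^{2n}B_{i+1})$, and
$$(1-q^{-n})s_\nu=s_{\nu-\alpha_i}-q^{-n}s_{\nu-\alpha_{i+1}}.$$
For $\nu\notin\mathbb Z\delta$, these relations express $s_\nu$ through lower coefficients. By (8.1) they hold for $\Psi$, and so for every $g(K)\Psi$. Choose $g$ to match the coefficients of the powers of $K$. $\square$

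*Proof of Theorem 1.2.* Let $V_j$ be the $j$-th fundamental representation of the quantum affine algebra. Its weights in $W\varpi_j$ have multiplicity one. Its other weights lie in the convex hull of these and satisfy $|\mu|<|\varpi_j|$.

By definition, $\mathcal M_j=\operatorname{Wh}(C_{V_j})$, where $C_{V_j}$ is the central element given by the trace formula [E, (4.1)]. That formula writes it as a sum of terms $f\kappa_{2\nu+\bar\beta}e$, where $e$ has weight $\beta$, and $\nu$ and $\nu+\bar\beta$ are weights of $V_j$. Such a term restricts to a multiple of $x^\beta T^\nu$. The terms with $\beta=0$ give the character of $V_j$. So $\mathcal M_j\in\hat{\mathcal D}$, and its shifts are weights of $V_j$.

By Lemma 8.1, $\mathcal M_j$ commutes with $\tau$. Proposition 7.1 and (1.3) now give
$$\mathcal M_j=g_j(K)H_{\varpi_j}+\sum_{|\lambda|<|\varpi_j|}g_{j\lambda}(K)H_\lambda,\qquad g_j(0)=1 .$$
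Each $H_\lambda$ in the sum is a product of operators $H_{\varpi_i}$ with $|\varpi_i|<|\varpi_j|$. By induction, the $\mathcal M_j$ generate $\mathbb F[[K]]\otimes_{\mathbb F[K]}\mathcal T$.

Suppose that the orientation is acyclic. Then $\mathcal M_j\in\mathcal D$ by [E, Proposition 4.2], so all the coefficients are polynomials. It remains to show that $g_j=1$.

By [E, Corollary 5.3], the R-matrix in the trace formula may be replaced by the ordered product of its simple root factors. Hence, for a fixed ordering $i_0,\dots,i_r$ of the nodes, the coefficient of $x^\beta T^\nu$ in $\mathcal M_j$ is a multiple of the trace of
$$F_{i_0}^{n_0}\cdots F_{i_r}^{n_r}E_{i_0}^{n_0}\cdots E_{i_r}^{n_r},\qquad \beta=\sum_k n_k\alpha_{i_k},$$
on the weight space of $V_j$ of weight $\nu$.

Choose $\nu\in W\varpi_j$ with $(\nu,\alpha_{i_r})\ge0$. Then $\nu+\bar\alpha_{i_r}$ is longer than $\varpi_j$, so $E_{i_r}$ kills this weight space. Thus $K^nT^\nu$ does not occur in $\mathcal M_j$ for $n>0$. On the other hand, the coefficient of $T^\nu$ is $g_j(K)\pi_\nu$, and $\pi_\nu$ has constant term $1$ and does not involve $x_{i_r}$. Therefore $g_j=1$. $\square$

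## References

[BF] A. Braverman, M. Finkelberg, *Twisted zastava and q-Whittaker functions*, arXiv:1410.2365.

[Ch1] I. Cherednik, *Difference-elliptic operators and root systems*, arXiv:hep-th/9410188.

[Ch2] I. Cherednik, *Whittaker limits of difference spherical functions*, Int. Math. Res. Not. (2009).

[CO] I. Cherednik, D. Orr, *Nonsymmetric difference Whittaker functions*, arXiv:1302.4094.

[DK1] P. Di Francesco, R. Kedem, *Macdonald duality and the proof of the quantum Q-system conjecture*, arXiv:2112.09798.

[DK2] P. Di Francesco, R. Kedem, *The non-stationary $\widehat{\mathfrak{gl}}_N$ affine Laumon function and its difference equation*, arXiv:2611.17719.

[vD] J. F. van Diejen, *Difference Calogero–Moser systems and finite Toda chains*, J. Math. Phys. 36 (1995).

[E] P. Etingof, *Whittaker functions on quantum groups and q-deformed Toda operators*, arXiv:math/9901053.

[FFJMM] B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian*, arXiv:0812.2306.

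[GL] S. Gaussent, P. Littelmann, *LS galleries, the path model, and MV cycles*, Duke Math. J. 127 (2005).

[GT] R. Gonin, A. Tsymbaliuk, *On Sevostyanov's construction of quantum difference Toda lattices*, arXiv:1804.01063.

[I] V. Inozemtsev, *The finite Toda lattices*, Comm. Math. Phys. 121 (1989).

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[KH] Y. Komori, K. Hikami, *Affine R-matrix and the generalized elliptic Ruijsenaars models*, Lett. Math. Phys. 43 (1998).

[Ko] Y. Komori, *Theta functions associated with the affine root systems and the elliptic Ruijsenaars operators*, arXiv:math/9910003.

[L] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[OS] D. Orr, M. Shimozono, *Specializations of nonsymmetric Macdonald–Koornwinder polynomials*, J. Algebraic Combin. 47 (2018).

[Ru] S. Ruijsenaars, *Relativistic Toda systems*, Comm. Math. Phys. 133 (1990).

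[S] A. Sevostyanov, *Quantum deformation of Whittaker modules and the Toda lattice*, Duke Math. J. 105 (2000).

[SS] G. Schrader, A. Shapiro, *On b-Whittaker functions*, arXiv:1806.00747.
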